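\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,tikz}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defin}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{fig}[equation]{Figure}

\newcommand{\TC}{\operatorname{TC}}
\newcommand{\GC}{\operatorname{GC}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Topological complexity of $n$-dimensional Klein bottles]{The topological complexity of $n$-dimensional Klein bottles and related flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
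The topological complexity of a space $X$ is one less than the number of continuous rules needed to join every pair of points of $X$ by a path. We prove that it equals $2n$ for the $n$-dimensional Klein bottle. Davis and Recio-Mitter had obtained this value under the restriction that all paths be minimal geodesics of the standard flat metric. We also determine all sequential topological complexities of a class of closed flat manifolds which includes every one whose holonomy group has prime order.
\end{abstract}

\maketitle

\section{Introduction}

A motion planner on a space $X$ selects a path between any two points of $X$. Farber's topological complexity $\TC(X)$ \cite{F} counts the continuous pieces into which such a planner must be broken. Recio-Mitter's geodesic complexity $\GC(X)$ \cite{RM} makes the same count for planners which use only shortest paths. A lower bound for $\TC(X)$ is therefore a lower bound for $\GC(X)$ in all metrics at once.

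We allow the motion to visit $r\ge2$ prescribed points. A \emph{motion planning rule} on a set $E\subset X^r$ assigns continuously to each $(x_1,\ldots,x_r)\in E$ a path $[0,1]\to X$ which is at $x_j$ at time $\frac{j-1}{r-1}$. If $X$ is a Riemannian manifold, the rule is \emph{geodesic} if these paths follow a minimal geodesic at constant speed from each $x_j$ to $x_{j+1}$. All manifolds whose complexity we consider are closed and connected.

\begin{defin}[\cite{F,R}]
The $r$th \emph{topological complexity} $\TC_r(X)$ is the least $k$ such that $X^r$ can be covered by $k+1$ open sets, each carrying a motion planning rule. We write $\TC=\TC_2$.
\end{defin}

\begin{defin}[\cite{RM} for $r=2$]
The $r$th \emph{geodesic complexity} $\GC_r(X)$ is the least $k$ such that $X^r$ can be partitioned into $k+1$ ENRs, each carrying a geodesic motion planning rule. We write $\GC=\GC_2$.
\end{defin}

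An ENR in the manifold $X^r$ has an open neighborhood which deforms into it within $X^r$. By homotopy lifting, a rule on the ENR gives a rule on that neighborhood. Thus $\TC_r(X)\le\GC_r(X)$.

The $n$-dimensional Klein bottle $K_n$ of Davis \cite{D} is the mapping torus of $-1$ acting on $\R^{n-1}/\Z^{n-1}$. It is the quotient of $\R^{n-1}\times\R$ by the group generated by the translations in $\Z^{n-1}\times\{0\}$ and the map
\[t(v,w)=(-v,w+1).\]

Cohen and Vandembroucq \cite{CV} proved that $\TC(K_2)=4$, and Iwase, Sakai and Tsutaya \cite{IST} gave a second proof. For $n\ge3$, the mod 2 cohomology calculation in \cite{D} gives $n+2\le\TC(K_n)\le2n$. Davis and Recio-Mitter \cite{DR} proved that $\GC(K_n)=2n$ for the standard flat metric by analyzing its cut loci. They left $\TC(K_n)$ open, raising the possibility that it has the same value. We show that it does.

\begin{thm}\label{mainthm}
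For all $n\ge2$ and $r\ge2$,
\[\TC_r(K_n)=rn.\]
In particular, $\TC(K_n)=2n$. Moreover, $\GC_r(K_n)\ge rn$ for every Riemannian metric on $K_n$, with equality whenever the metric is real-analytic.
\end{thm}

For $n\ge3$, this contradicts the upper bound stated by Daundkar and Sarkar in the arXiv version of \cite[Theorem 3.1]{DS}, which in our normalization would give $\TC(K_3)=5$. Proposition \ref{nocover} shows, independently of our theorems, that the open covers required by their argument do not exist.

Theorem \ref{mainthm} comes from a formula for a larger class of flat manifolds. Let $M=\R^n/\pi$, where $\pi$ is a discrete cocompact group of isometries acting freely. By Bieberbach's theorem \cite{Ch}, the translations in $\pi$ form a lattice $L\subset\R^n$, and the linear parts of the elements of $\pi$ form a finite group $F\cong\pi/L$, the holonomy group. Let $W$ be the subspace fixed by $F$, and let $V=W^\perp$. The dimension of $W$ is the first Betti number $b_1(M)$.

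We call the holonomy \emph{semifree} if $F\ne1$ and $\ker(1-A)=W$ for every $A\ne1$ in $F$. This is automatic when $|F|$ is prime. One always has $(1-A)L\subset L\cap V$, and we set
\[\eps(M)=\begin{cases}0&\text{if $(1-A)L=L\cap V$ for every $A\ne1$ in $F$,}\\ 1&\text{otherwise.}\end{cases}\]

\begin{thm}\label{flatthm}
If $M$ is a closed flat $n$-manifold with semifree holonomy, then for all $r\ge2$,
\[\TC_r(M)=rn-b_1(M)+\eps(M).\]
Also $\GC_r(M)\le rn-b_1(M)+1$, so $\GC_r(M)=\TC_r(M)$ if $\eps(M)=1$.
\end{thm}

\begin{cor}\label{maincor}
Let $M$ be a closed flat $n$-manifold, and let $r\ge2$.
\begin{itemize}
\item[a.] If the holonomy is semifree and $b_1(M)=1$, then $\TC_r(M)=rn$.
\item[b.] If the holonomy has prime order, then $\TC_r(M)$ equals $rn-b_1(M)+1$ when $H_1(M;\Z)$ has torsion, and $rn-b_1(M)$ when it does not.
\end{itemize}
\end{cor}

The main point is the lower bound. We pass to a noncompact covering space of $M^r$ which is a vector bundle over a torus. A planner with $k+1$ rules maps this space to a $k$-dimensional complex. Wherever two rules of different holonomy types overlap, they determine the fiber coordinate up to a bounded error. From this we deduce that a nonzero multiple of the Thom class is pulled back from the complex, so its degree is at most $k$.

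Several ingredients come from earlier work. The description of motion planning rules by equivariant maps is that of Farber, Grant, Lupton and Oprea \cite{FGLO} and Farber and Oprea \cite{FO}, and the use of joins goes back to Schwarz \cite{S}. Centralizers appear as stabilizers in \cite{FGLO} and in the work of Farber and Mescher \cite{FM}. Grant, Lupton and Oprea \cite{GLO} obtained lower bounds from product subgroups of $\pi\times\pi$ acting freely on $\pi$, and our covering space comes from a subgroup with this property modulo the center. The upper bounds adapt Grant's idea of dividing by a diagonal group action \cite{G}, together with subanalytic methods of the kind Buchner applied to cut loci \cite{Bu}.

When $\eps(M)=0$, we determine $\GC_r(M)$ only to within 1. We do not treat holonomy which is not semifree.

\section{Upper bounds}\label{upsec}

Here we set up notation and reduce the upper bounds to Theorem \ref{upthm}, whose proof is given in Section \ref{pfsec}.

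Throughout, $M=\R^n/\pi$ has semifree holonomy. Put $m=\dim V\ge1$, $b=\dim W$, $L_V=L\cap V$, and $L_W=L\cap W$. We identify a vector in $L$ with the corresponding translation, and write $A_g$ for the linear part of $g\in\pi$. Then
\begin{equation}\label{conj}
\ell g\ell^{-1}=\bigl((1-A_g)\ell\bigr)\,g\qquad(\ell\in L,\ g\in\pi).
\end{equation}
The action of $\pi$ on $\R^n=V\times W$ has the form $g(v,w)=(gv,w+\tau(g))$, for an isometric action on $V$ and a homomorphism $\tau:\pi\to W$. We will often use that an element of $L$ which fixes a point of $V$ lies in $L_W$.

\begin{prop}\label{basic}
The group $\pi$ has the following properties.
\begin{itemize}
\item[a.] $L_W$ is central in $\pi$, and $L_W\subset\tau(\pi)$ are both lattices in $W$.
\item[b.] If $A_g\ne1$, then $g$ has exactly one fixed point $v_g$ in $V$.
\item[c.] $\ker\tau=L_V$, and $F\cong\tau(\pi)/\tau(L)$ is cyclic.
\end{itemize}
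\end{prop}

\begin{proof}
Centrality follows from (\ref{conj}). On $L$, the map $\tau$ is the orthogonal projection $|F|^{-1}\sum_{A\in F}A$. Hence
\[|F|^2\tau(\pi)\subset|F|\tau(L)\subset L_W\subset\tau(\pi).\]
Since $L_W$ is discrete and $\tau(L)$ spans $W$, this proves (a). Part (b) holds because $1-A_g$ is invertible on $V$.

If $\tau(g)=0$ and $A_g\ne1$, then $g$ fixes $(v_g,0)$, which is impossible. So $\ker\tau=L_V$, and $F\cong\tau(\pi)/\tau(L)$ is abelian. A common eigenvector of $F$ in $V\otimes\mathbb C$ gives a character of $F$, which is injective by semifreeness. Thus $F$ is cyclic.
\end{proof}

Let $G=\pi^r$, acting on $(\R^n)^r=V^r\times W^r$ with quotient $M^r$. We use $\Delta$ for all diagonal embeddings, and consider the $G$-set of cosets
\[\Om=G/\Delta(\pi).\]
The central subgroup $\Delta(L_W)$ acts trivially on both $\Om$ and $V^r$. The next proposition is essentially contained in \cite{FGLO,FO}.

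\begin{prop}\label{dict}
An open set $U\subset M^r$ carries a motion planning rule if and only if its preimage $\widetilde U\subset(\R^n)^r$ admits a locally constant $G$-map $\om:\widetilde U\to\Om$.
\end{prop}

\begin{proof}
Given a rule and $x\in\widetilde U$, lift to $\R^n$ the path assigned to the image of $x$. At time $\frac{j-1}{r-1}$ the lift is at $g_j^{-1}x_j$ for a unique $g_j\in\pi$. The coset $\om(x)=(g_1,\ldots,g_r)\Delta(\pi)$ does not depend on the lift. It is equivariant in $x$, and locally constant by continuity of path lifting.

Conversely, if $\om(x)=(g_1,\ldots,g_r)\Delta(\pi)$, project to $M$ the polygonal path with vertices $g_1^{-1}x_1,\ldots,g_r^{-1}x_r$. The result depends only on the image of $x$ in $U$, and does so continuously.
\end{proof}

\begin{thm}\label{upthm}
Let $r\ge2$.
\begin{itemize}
\item[a.] If a torus of dimension $a\ge0$ acts freely, analytically and isometrically on a closed real-analytic Riemannian $n$-manifold $N$, then $\GC_r(N)\le rn-a$.
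\item[b.] If $\eps(M)=0$, then $(\R^n)^r$ is covered by $rn-b+1$ open $G$-invariant sets, each admitting a locally constant $G$-map to $\Om$.
\end{itemize}
\end{thm}

\begin{cor}\label{upcor}
$\GC_r(M)\le rn-b+1$ and $\TC_r(M)\le rn-b+\eps(M)$.
\end{cor}

\begin{proof}
Since $\tau(\pi)$ is free abelian and $F$ is cyclic and nontrivial, the surjection $\tau(\pi)\to F$ factors through a nonzero homomorphism $\lambda:\tau(\pi)\to\Z$. Let $W'\subset W$ be the hyperplane spanned by $\ker\lambda$. Then $W'\cap\tau(\pi)=\ker\lambda\subset\tau(L)$. Translations by vectors of $W$ commute with $\pi$, so the $(b-1)$-torus $W'/(W'\cap L_W)$ acts analytically and isometrically on $M$.

This action is free. Indeed, suppose $x+w=gx$ with $w\in W'$ and $g\in\pi$. Then $\tau(g)=w\in\tau(L)$, so $g\in L$ by Proposition \ref{basic}(c), and hence $w=g\in L_W$. Theorem \ref{upthm}(a) now gives the first inequality, and with it the second when $\eps(M)=1$. When $\eps(M)=0$, use Theorem \ref{upthm}(b) and Proposition \ref{dict}.
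\end{proof}

\section{Examples when $n=2$ or $3$}\label{exsec}

The objects used for the lower bound can be drawn when $M=K_2$ and $r=2$. We describe them here as a guide. Later sections do not depend on this one.

The group $\pi$ is generated by $\ell(v,w)=(v+1,w)$ and $t(v,w)=(-v,w+1)$. Identify $\Om$ with $\pi$ by $(g_1,g_2)\Delta(\pi)\mapsto g_1g_2^{-1}$. To $\ell^it^j$ we attach the line $v_1=i+(-1)^jv_2$ in the plane $V^2$. This assignment is $G$-equivariant. In Figure \ref{lines}, the lines with $j$ even are solid and those with $j$ odd are dashed. Two elements $\om,\om'$ of opposite parity determine a point $c(\om,\om')$, where their lines cross. One such point is marked $\bullet$.

\medskip
\noindent\begin{minipage}{\textwidth}
\begin{fig}\label{lines}
{\bf Lines in $V^2$ for the Klein bottle}
\begin{center}
\begin{tikzpicture}[scale=1.7]
\begin{scope}
\clip (-1.7,-.7) rectangle (1.7,1.7);
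\foreach \i in {-3,...,3}{
\draw (\i-3,-3) -- (\i+3,3);
\draw[dashed] (\i+3,-3) -- (\i-3,3);}
\end{scope}
\draw (0,.5) circle [radius=1.3pt];
\fill (1,0) circle [radius=1.3pt];
\end{tikzpicture}
\end{center}
\end{fig}
\end{minipage}
\medskip

By Proposition \ref{dict}, a rule chooses a line for each $(v,w)\in V^2\times W^2$ lying over its domain. After the domain is shrunk slightly, compactness keeps this line within a bounded distance of $v$. So where an even rule overlaps an odd rule, the crossing point approximates $v$.

The point $(0,\frac12)$, marked $\circ$, is fixed by $\Gamma=\la t\ra\times\la\ell t\ra$. Hence $\R^4/\Gamma$ is a 2-plane bundle over a 2-torus. Odd powers of $t$ are not conjugate to powers of $\ell t$, and it follows that $\Gamma/\la(t^2,t^2)\ra\cong\Z\oplus\Z/2$ acts freely on $\Om$. This quotient has two independent homomorphisms to $\Z/2$, one of which records change of parity. Their product with the Thom class is the class of degree 4 which will show that $\TC(K_2)\ge4$.

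When $n=3$, Corollary \ref{maincor} applies to the mapping torus $M$ of any matrix of finite order greater than 1 in $GL_2(\Z)$. The values are as follows.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
\text{monodromy}&b_1(M)&\eps(M)&\TC_r(M)\\ \hline
-1\quad(M=K_3)&1&1&3r\\
\text{rotation of order $3$, $4$, or $6$}&1&1&3r\\
(x,y)\mapsto(-x,y)\quad(M=K_2\times S^1)&2&1&3r-1\\
(x,y)\mapsto(y,x)&2&0&3r-2
\end{array}\]

We now explain the disagreement with \cite{DS}, which begins at $K_3$. Let $\Z/2\times\Z/2$ act on the product of tori $T^m\times T^m$ by $(x,y)\mapsto(\pm x,\pm y)$, with independent signs. The bound for $\TC(K_{m+1})$ in \cite{DS} is derived from a cover by invariant open sets carrying motion planning rules, with $3j+1$ sets if $m=2j$ and $3j$ sets if $m=2j-1$. For $m\ge2$ this is too few, even though the rules are not required to be equivariant.

\begin{prop}\label{nocover}
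A cover of $T^m\times T^m$ by invariant open sets carrying motion planning rules has at least $2m+1$ members.
\end{prop}

\begin{proof}
On a member $U$ of the cover, the projections $p_1,p_2:U\to T^m$ are homotopic. Composing with the self-map $(x,y)\mapsto(x,-y)$ of $U$ shows that also $p_1\simeq-p_2$. Since $H^1(U;\Z)$ is torsion-free, $p_1^*$ and $p_2^*$ both vanish on $H^1(T^m;\Z)$. So all of $H^1(T^m\times T^m;\Z)$ restricts to zero on $U$. If the cover had at most $2m$ members, every product of $2m$ classes of degree 1 would vanish, which is false.
\end{proof}

\section{Stabilizers and the invariant $\eps(M)$}\label{stabsec}

This section contains the group theory needed for both bounds. We first evaluate $\eps(M)$ in the cases of Corollary \ref{maincor}.

\begin{prop}\label{epsprop}
If $b=1$, then $\eps(M)=1$. If $|F|$ is prime, then $\eps(M)=1$ exactly when $H_1(M;\Z)$ has torsion.
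\end{prop}

\begin{proof}
Suppose $b=1$, and choose $t\in\pi$ such that $\tau(t)$ generates $\tau(\pi)$. By Proposition \ref{basic}(c), $A_t$ generates $F$ and $L=L_V\oplus\la t^{|F|}\ra$. The translation $t^{|F|}$ fixes $v_t$, so it lies in $L_W$. Thus $(1-A)L=(1-A)L_V$ for all $A\in F$. If $A$ has prime order $p$, then $(1-A)^p=0$ on the nonzero group $L_V/pL_V$. Hence $(1-A)L_V\ne L_V$.

Suppose $|F|$ is prime. Then $\pi$ is generated by $L$ and any element $t$ with $A=A_t\ne1$. By (\ref{conj}), its commutator subgroup is $(1-A)L$. This gives an exact sequence
\[0\to L_V/(1-A)L\to H_1(M;\Z)\to\tau(\pi)\to0.\]
The last group is free, and the first is finite because $1-A$ is injective on $L_V$. So for every $A\ne1$, the first group is the torsion subgroup of $H_1(M;\Z)$.
\end{proof}

The group $G$ acts by isometries on the Euclidean space $Y=(\R^n)^r/\Delta(W)$, of dimension $rn-b$.

\begin{prop}\label{Ystab}
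If $\eps(M)=0$, then the stabilizer in $G$ of any point of $Y$ fixes a point of $\Om$.
\end{prop}

\begin{proof}
The stabilizer $S$ of the class of $(x_1,\ldots,x_r)$ consists of those $g$ for which there is a $w\in W$ with $g_jx_j=x_j+w$ for all $j$. For such a $g$ we have $\tau(g_j)=w$, so $g_jg_1^{-1}\in L_V$, and the $g_j$ have a common linear part. This defines a homomorphism $S\to F$ with kernel $\Delta(L_W)$.

If $S=\Delta(L_W)$, it fixes all of $\Om$. Otherwise, since $F$ is cyclic, $S$ is generated by $\Delta(L_W)$ and one element $g$, with common linear part $A\ne1$. By hypothesis, $g_jg_1^{-1}=(1-A)\ell_j$ for some $\ell_j\in L$. Then $g_j=\ell_jg_1\ell_j^{-1}$ by (\ref{conj}), and $S$ fixes $(\ell_1,\ldots,\ell_r)\Delta(\pi)$.
\end{proof}

For the lower bound, we fix $t\in\pi$ such that $A_t$ generates $F$, and choose a prime $p$ and an element $h\in\pi$ as follows.
\begin{itemize}
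\item If $\eps(M)=0$, let $p$ be any prime dividing $|F|$, and let $h=1$.
\item If $\eps(M)=1$, choose $A\ne1$ in $F$ and $\ell\in L_V-(1-A)L$. Since $(1-A^i)L\subset(1-A)L$, we may assume that $A$ has prime order $p$. Let $s$ be a power of $t$ with $A_s=A$, and let $h=\ell s$.
\end{itemize}
In the second case $\tau(h)=\tau(s)$, but $h$ is not conjugate to $s$. Indeed, every element of $\pi$ has the form $\ell't^i$ with $\ell'\in L$, and $t$ commutes with $s$. So by (\ref{conj}), the conjugates of $s$ are the elements $((1-A)\ell')s$.

Choose a surjection $\chi:F\to\Z/p$, and define a homomorphism
\[e:G\to\Z/p,\qquad e(g)=\chi(A_{g_1})-\chi(A_{g_2}).\]
It vanishes on $\Delta(\pi)$, so it induces a function $\bar e:\Om\to\Z/p$ with $\bar e(g\om)=e(g)+\bar e(\om)$. We call $\bar e(\om)$ the \emph{type} of $\om$. An ordered pair $(\om,\om')$ is \emph{mixed} if its entries have different types. The mixed pairs form a $G$-set.

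\begin{prop}\label{cross}
There is a $G$-map $c$ from the set of mixed pairs to $V^r$.
\end{prop}

\begin{proof}
It suffices to find in each orbit a pair whose stabilizer fixes a point of $V^r$. Each orbit contains a pair $(\Delta(\pi),g\Delta(\pi))$ with $e(g)\ne0$. Its stabilizer consists of the elements $\Delta(\gamma)$ for which $g_j^{-1}\gamma g_j$ is independent of $j$. Such a $\gamma$ commutes with $g_1g_2^{-1}$. Since $e(g)\ne0$, the element $g_1g_2^{-1}$ has nontrivial linear part, and so has a unique fixed point $v\in V$. Therefore $\gamma v=v$, and the stabilizer fixes $(v,\ldots,v)$.
\end{proof}

\begin{prop}\label{Gamma}
Let $\Gamma=\la L_W,t\ra\times\la L_W,h\ra^{r-1}\subset G$ and $Q=\Gamma/\Delta(L_W)$.
\begin{itemize}
\item[a.] $\Gamma$ fixes a point of $V^r$, and acts faithfully on $W^r$ as a lattice of translations.
\item[b.] $Q$ acts freely on $\Om$.
\item[c.] $e$ induces a nonzero element of $\Hom(Q,\Z/p)$, and this vector space has dimension at least $(r-1)b+\eps(M)$.
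\end{itemize}
\end{prop}

\begin{proof}
(a) The group $L_W$ acts trivially on $V$, and each of $t$ and $h$ has a fixed point there. So $\Gamma$ fixes a point of $V^r$. Since $\Gamma$ acts freely on $V^r\times W^r$, it acts faithfully on $W^r$. Its group of translation vectors lies between the lattices $L_W^r$ and $\tau(\pi)^r$.

(b) Suppose $\gamma\in\Gamma$ fixes a point of $\Om$. Then its components $\gamma_j$ are conjugate in $\pi$. Since $W$ and $F$ are abelian, they have the same image under $\tau$ and the same linear part. This linear part is a power of $A_h$, as we see from $\gamma_2$.

If it is trivial, then each $\gamma_j$ is a translation fixing a point of $V$, so it lies in $L_W$. As $\tau$ is injective on $L_W$, we get $\gamma\in\Delta(L_W)$.

If it is nontrivial, then $\eps(M)=1$, and after replacing $\gamma$ by a power we may assume that it equals $A$. The translations $s^{-1}\gamma_1$ and $h^{-1}\gamma_2$ fix $v_t$ and $v_h$ respectively, so they lie in $L_W$. They have the same image under $\tau$, so they equal the same central element $z$. Since $sz$ and $hz$ are conjugate, so are $s$ and $h$, a contradiction.

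(c) We have $e(t,1,\ldots,1)=\chi(A_t)\ne0$. By (a), $Q$ is a finitely generated abelian group of rank $rb-b$. It remains to find an element of order $p$ in $Q$ when $\eps(M)=1$. The translations $s^p$ and $h^p$ lie in $L_W$ and have the same image under $\tau$, so they are equal. Thus $(s,h,\ldots,h)$ is not in $\Delta(L_W)$, but its $p$th power is.
\end{proof}

\section{Proof of Theorem \ref{upthm}}\label{pfsec}

For part (a), we use the o-minimal structure $\R_{\rm an}$ of \cite{vdD1}. Its definable sets include the compact semianalytic subsets of Euclidean spaces, and are closed under finite Boolean operations, products and projections. We need three facts from \cite[Chapters 6, 3 and 8]{vdD2}:
\begin{itemize}
\item A definable surjection has a definable, possibly discontinuous, section.
\item The domain of a definable map has a finite definable partition such that the map is continuous on each piece.
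\item A compact definable set has a finite triangulation in which each of finitely many given definable subsets is a union of open simplices.
\end{itemize}

Let $H$ be the torus acting on $N$. Let $\mathcal E$ be the analytic manifold of pairs $(x,\eta)$, where $x\in N^r$ and $\eta=(\eta_1,\ldots,\eta_{r-1})$ with $\eta_j\in T_{x_j}N$. The diagonal actions of $H$ on $\mathcal E$ and $N^r$ are free, so their quotients are analytic manifolds. By Grauert's theorem \cite{Gr}, we may regard these four manifolds as closed analytic submanifolds of Euclidean spaces. The set
\[P_0=\{(x,\eta)\in\mathcal E:\ \exp(\eta_j)=x_{j+1}\text{ and }|\eta_j|^2\le(\operatorname{diam}N)^2\text{ for all }j<r\}\]
is compact and semianalytic. Hence it is definable, as is the restriction to it of any analytic map on $\mathcal E$ with values in a Euclidean space.

Let $P$ consist of the points of $P_0$ which minimize $\sum|\eta_j|^2$ in their fiber over $N^r$. This set is definable and $H$-invariant. Its points over $x$ are exactly the choices of a minimal geodesic from each $x_j$ to $x_{j+1}$. So $P/H\to N^r/H$ is a definable surjection. By the facts above, it has a section $\rho$ which is continuous on each open simplex of some finite triangulation of $N^r/H$.

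For $0\le i\le rn-a$, let $E_i'$ be the union of the open $i$-simplices, and let $E_i\subset N^r$ be its preimage. Each open $i$-simplex is open in $E_i'$, so $\rho$ is continuous on $E_i'$. Also, $E_i$ is a finite topological disjoint union of copies of $\R^i\times H$, and so is an ENR. For $x\in E_i$, the orbit $\rho(Hx)$ contains exactly one point over $x$. This point depends continuously on $x$, because $\mathcal E\to\mathcal E/H$ is the pullback of the principal bundle $N^r\to N^r/H$. We thus have a geodesic motion planning rule on each $E_i$, proving (a).

For part (b), note that $L^r\cap\Delta(W)=\Delta(L_W)$ is a lattice in $\Delta(W)$. So $L^r$ acts on $Y$ through a lattice of translations, and a $G$-orbit in $Y$ is a finite union of translates of that lattice. The Voronoi cells of one orbit form a $G$-invariant face-to-face tiling of $Y$ by convex polytopes. Subdivide it barycentrically, using the centroids of the faces.

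For $0\le i\le rn-b$, let $C_i$ be the $G$-set of centroids of $i$-dimensional faces, and let $Y_i$ be the union of their open stars. The open invariant sets $Y_i$ cover $Y$. Distinct points of $C_i$ have disjoint open stars, so there is a locally constant $G$-map $Y_i\to C_i$. Applying Proposition \ref{Ystab} to one point in each orbit gives a $G$-map $C_i\to\Om$. The preimages of the $Y_i$ in $(\R^n)^r$ are the required sets. \qed

\section{Lower bounds}\label{lowsec}

\begin{thm}\label{lowthm}
If $M$ is a closed flat $n$-manifold with semifree holonomy and $r\ge2$, then
\[\TC_r(M)\ge rn-b+\eps(M).\]
\end{thm}

\begin{proof}
We use $p$, $e$, $c$, $\Gamma$ and $Q$ from Section \ref{stabsec}. Homology and cohomology are singular, with coefficients in $\Z/p$. Let $d=\dim\Hom(Q,\Z/p)$, and suppose that $M^r$ is covered by open sets $U_0,\ldots,U_k$ carrying motion planning rules. Since $n=m+b$, Proposition \ref{Gamma}(c) reduces the theorem to the inequality
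\[k\ge rm+d.\]

Move the origin of $V^r$ to a point fixed by $\Gamma$. Then $\Gamma$ acts on $V^r$ by linear isometries, through $Q$. By Proposition \ref{Gamma}(a),
\[X=(V^r\times W^r)/\Gamma\]
is a vector bundle of rank $rm$ over the torus $W^r/\Gamma$.

If $p$ is odd, then $|F|\ge3$, so $A_t^2\ne1$. By semifreeness, $A_t$ then has no eigenvalue $\pm1$ on $V$, so its determinant is 1. Thus for every $p$ we may fix a $\Z/p$-orientation of $V^r$ which is preserved by $Q$. All Thom classes below are taken with respect to it.

\medskip
\noindent\textbf{\underline{First part: a map to a $k$-dimensional complex}}
\medskip

Let $J$ be the join of $k+1$ copies of the discrete set $\Om$, regarded as a $k$-dimensional simplicial complex with the weak topology. We write its points as $\sum_{i=0}^k\mu_i\om_i$, where $\om_i$ is in the $i$th copy, $\mu_i\ge0$, $\sum\mu_i=1$, and terms with $\mu_i=0$ are ignored. The group $G$ acts on $J$, preserving each copy of $\Om$. By Proposition \ref{Gamma}(b), $Q$ permutes the simplices freely. So $B=J/Q$ is a $k$-dimensional $\Delta$-complex, and $J\to B$ is a regular covering with group $Q$.

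Let $\om_i:\widetilde U_i\to\Om$ be the maps given by Proposition \ref{dict}. Choose a partition of unity $\{\phi_i\}$ on $M^r$ with $\supp\phi_i\subset U_i$, and regard the $\phi_i$ also as functions on $(\R^n)^r$. Define a $G$-map
\[f:(\R^n)^r\to J,\qquad f(x)=\sum_i\phi_i(x)\,\om_i(x).\]
It is continuous, since near any point it takes values in a single closed simplex. It induces a map $\bar f:X\to B$.

Using Proposition \ref{cross}, define
\[\sigma:J\to V^r,\qquad \sigma\Bigl(\sum_i\mu_i\om_i\Bigr)=\sum_{\substack{i<j\\ (\om_i,\om_j)\text{ mixed}}}\mu_i\mu_j\,c(\om_i,\om_j).\]
This is continuous on each closed simplex, and hence on $J$. It is $Q$-equivariant because $Q$ acts linearly on $V^r$.

Let $J_0\subset J$ be the invariant subcomplex of simplices whose vertices all have the same type. We claim that there is an $R>0$ such that, for $x=(v,w)\in V^r\times W^r$,
\begin{equation}\label{pos}
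\la\sigma(f(x)),v\ra>0\qquad\text{whenever $|v|>R$ and $f(x)\notin J_0$.}
\end{equation}
For $i<j$, consider the function on $\widetilde U_i\cap\widetilde U_j$ which equals $|c(\om_i(x),\om_j(x))-v|$ where the pair is mixed, and 0 elsewhere. It is continuous, because $\om_i$ and $\om_j$ are locally constant. It is invariant under the whole group $G$, because $c$ is a $G$-map and $G$ acts isometrically on $V^r$. So it descends to $U_i\cap U_j$, and is bounded on the compact set $\supp\phi_i\cap\supp\phi_j$. Let $R>0$ be a bound valid for all $i<j$.

If $|v|>R$, then each vector $c(\om_i(x),\om_j(x))$ occurring with positive coefficient in $\sigma(f(x))$ has inner product at least $|v|^2-R|v|>0$ with $v$. If $f(x)\notin J_0$, at least one such vector occurs. This proves (\ref{pos}).

\medskip
\noindent\textbf{\underline{Second part: a relative class of degree $rm+d$}}
\medskip

Each $\alpha\in\Hom(Q,\Z/p)$ associates to $J\to B$ a principal $\Z/p$-covering of $B$, and hence a class $[\alpha]\in H^1(B)$. Extend $e$ to a basis $\alpha_1,\ldots,\alpha_{d-1},e$ of $\Hom(Q,\Z/p)$, and put $y=[\alpha_1]\cdots[\alpha_{d-1}]$.

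For $a\in\Z/p$, let $\widetilde O_a\subset J$ be the open set on which the vertices of type $a$ have total weight greater than $\frac12$. These sets are disjoint, their union contains $J_0$, and $g\widetilde O_a=\widetilde O_{a+e(g)}$. Let $O\subset B$ be the image of their union. The equivariant function equal to $a$ on $\widetilde O_a$ trivializes over $O$ the covering associated to $e$. Therefore $[e]$ is the image of a class
\[\hat e\in H^1(B,O).\]

The map $\sigma$ defines a section of the vector bundle $\xi=(J\times V^r)/Q$ over $B$. Let $O'\subset B$ be the open set where this section is nonzero. Pulling back the Thom class of $\xi$ by the section gives
\[u\in H^{rm}(B,O').\]
Since $O$ and $O'$ are open, we may form the product
\[\theta=y\,\hat e\,u\in H^{rm+d}(B,O\cup O').\]

We observe that $H^j(B,O\cup O')=0$ for $j>k$. As the coefficients form a field, it is enough to check this in homology. A relative cycle is carried by a pair $(C,C')$, where $C$ is a finite subcomplex of $B$ and $C'$ is a compact subset of $C\cap(O\cup O')$. In a sufficiently fine subdivision of $C$, the closed simplices which meet $C'$ form a subcomplex $C''\subset O\cup O'$. The class of the cycle then comes from $H_j(C,C'')$, which is zero for $j>k$.

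So the inequality $k\ge rm+d$ will follow once we know that $\theta\ne0$.

\medskip
\noindent\textbf{\underline{Third part: $\theta\ne0$}}
\medskip

Consider the following open subsets of $X$:
\[X_R=\{[v,w]:|v|>R\},\qquad D=\bar f^{-1}(O),\qquad D'=X_R-\bar f^{-1}(J_0/Q).\]
By (\ref{pos}), $\bar f(D')\subset O'$. Since $J_0/Q\subset O$, we also have
\begin{equation}\label{union}
D\cup D'=D\cup X_R.
\end{equation}
Let $\Phi\in H^{rm}(X,X_R)$ be the Thom class of $X\to W^r/\Gamma$.

The bundle $\bar f^*\xi$ is $((V^r\times W^r)\times V^r)/\Gamma$, which is also the pullback of $X\to W^r/\Gamma$ to its own total space. It has two sections, given at $x=(v,w)$ by $\sigma(f(x))$ and by $v$. The first pulls the Thom class back to $\bar f^*u\in H^{rm}(X,D')$, and the second pulls it back to the restriction of $\Phi$. By (\ref{pos}), the linear homotopy between these sections has no zeros over $D'$. Hence
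\[\bar f^*u=\Phi|_{(X,D')}.\]

We now use naturality of the relative cup product twice. The inclusion of triads $(X;D,D')\subset(X;D,X_R)$, together with (\ref{union}), gives
\[\bar f^*\theta=\bar f^*y\cdot\bar f^*\hat e\cdot\Phi\in H^{rm+d}(X,D\cup X_R).\]
The inclusion $(X;\emptyset,X_R)\subset(X;D,X_R)$ shows that this class restricts to
\begin{equation}\label{final}
\bar f^*\bigl([\alpha_1]\cdots[\alpha_{d-1}][e]\bigr)\cdot\Phi\in H^{rm+d}(X,X_R).
\end{equation}

The space $X$ deformation retracts to the torus $W^r/\Gamma$, so $H^*(X)$ is the exterior algebra on $\Hom(\Gamma,\Z/p)$. By equivariance of $f$, the class $\bar f^*[\alpha]$ is the composite of $\alpha$ with the surjection $\Gamma\to Q$. Thus the first factor in (\ref{final}) is a product of $d$ linearly independent classes of degree 1, and is nonzero. By the Thom isomorphism, (\ref{final}) is nonzero, and hence so is $\theta$.
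\end{proof}

Theorem \ref{flatthm} follows from Theorem \ref{lowthm} and Corollary \ref{upcor}, and Corollary \ref{maincor} then follows from Proposition \ref{epsprop}. For $K_n$, the holonomy has order 2 and $W$ is the last coordinate axis, so Corollary \ref{maincor}(a) gives $\TC_r(K_n)=rn$. The remaining assertions of Theorem \ref{mainthm} follow from $\TC_r\le\GC_r$ and Theorem \ref{upthm}(a) with $a=0$.

\end{document}
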